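# Products of four arbitrary Fourier coefficients of cusp forms of weight 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biró expressed a spectral sum of products of four Fourier coefficients of weight 1/2 cusp forms by class numbers of pairs of quadratic forms, when two indices are positive fundamental discriminants and the other two are negative. We prove such a formula for any four indices, under an optimal decay condition on the test function. We deduce a reciprocity law for the class numbers, and we give explicit formulas for them.

## 1. Introduction

**1.1. Informal discussion of the results.** Theorem 1.1 of [B1] is an analogue of Kuznetsov's formula with four Fourier coefficients of weight 1/2 on its spectral side. It has three restrictions. Exactly two indices must be positive, these two must be fundamental, and the test function must be holomorphic and $O((1+|r|)^{-\beta})$ on $|{\rm Im}\,r|<\beta$ with an unspecified large $\beta$.

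Theorem 1.1 below has no restriction on the indices. In particular, it evaluates the fourth moment of any single coefficient. If $\nu$ of the indices are negative, it requires only the strip $|{\rm Im}\,r|<1/4+\varepsilon$ and the decay exponent $1+\nu/2+\varepsilon$. We show that $1+\nu/2$ is best possible for every $\nu$.

Biró indicated in [B1, Subsection 1.8] how other signs could be approached, and proved an integral representation for that purpose, but he did not derive the summation formulas. The general case presents two further difficulties. Genus characters must be replaced by other weights when neither of two indices is fundamental. Also, infinite geodesics appear when the product of two indices is a square, and both sides may then need regularization.

A formula of another type, with two indices equal to 1, is due to Blomer and Corbett [B-C]. For four square indices our spectral sum is a twisted second moment of central $L$-values, for which there is the explicit formula of Kuznetsov and Motohashi [Mo, Chapter 3]. Our method, taking two periods of an automorphic kernel, is that of the relative trace formula. See [Go], [M-M-W] and [L-P] for closed geodesics.

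**1.2. Cusp forms and their Shimura lifts.** A *discriminant* is a nonzero integer $n\equiv0,1\pmod 4$, and we count 1 as fundamental. Put $a_n=0$ if $n>0$ and $a_n=1$ if $n<0$. As in [B1], let
$$F_j(z)=\sum_n b_j(n)W_{\frac14{\rm sgn}\,n,\,ir_j}(4\pi|n|y)e(nx)\qquad(j\ge1)$$
be an orthonormal Hecke basis of Kohnen's space of Maass cusp forms of weight 1/2 for $\Gamma_0(4)$. Inner products are taken with the measure $dx\,dy/y^2$ over a fundamental domain of the group in question. The Shimura lifts
$$u_j(z)=2\sqrt y\sum_{k\ne0}\lambda_j(|k|)K_{2ir_j}(2\pi|k|y)e(kx)$$
run once through the even Hecke normalized Maass–Hecke cusp forms for $SL_2({\bf Z})$; see [B-M] and [B1, Lemma 3.2]. Multiplying $F_j$ by a constant of modulus 1, we assume that all $b_j(n)$ are real. This is possible by (3.1) below.

For a fundamental discriminant $D$ with character $\chi_D$, and a system $\lambda$ of Hecke eigenvalues, let
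$$\beta_D(l;\lambda)=\sum_{cd=l}\mu(c)\chi_D(c)\sqrt d\,\lambda(d).$$
The definition of the Shimura lift [B1, (3.2)] gives
$$l^{3/2}b_j(Dl^2)=b_j(D)\beta_D(l;\lambda_j).\tag{1.1}$$

**1.3. Zagier $L$-functions.** With $\tau_s(k)=\sum_{cd=k}(c/d)^{s-1/2}$, Zagier's $L$-function is
$$L(s,Dl^2)=L(s,\chi_D)\,l^{-s}\beta_D(l;\tau_s).\tag{1.2}$$
The function $\Lambda(s,n)=(|n|/\pi)^{s/2}\Gamma(\frac{s+a_n}2)L(s,n)$ is invariant under $s\to1-s$. We write $\xi(s)=\Lambda(s,1)$.

**1.4. Quadratic forms.** Let $\mathcal Q_\delta$ be the set of all integral forms $[A,B,C]=AX^2+BXY+CY^2$ of discriminant $\delta$, negative definite ones included. Classes are taken under $SL_2({\bf Z})$.

If $\delta<0$, let $z_Q\in\mathbb H$ be the root of $Q$, let $M_Q$ be the order of its stabilizer in $PSL_2({\bf Z})$, and put ${\rm vol}(Q)=\pi/M_Q$. If $\delta>0$, let $l_Q$ be the geodesic joining the roots of $Q$, and let $C_Q$ be its quotient by the stabilizer of $Q$. For nonsquare $\delta>0$ let ${\rm vol}(Q)$ be the length of $C_Q$.

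The genus character $\omega_D(Q)$ is $\chi_D(r)$ if $Q$ represents an integer $r$ prime to $D$, and 0 if it represents no such integer. We extend it as follows. Let $m=Dl^2$ and $n=D'l'^2$ with $D,D'$ fundamental. For a prime $p$ put $\alpha=\min(v_p(l),v_p(l'))$. Put $\eta_p=\chi_D(p)$ if $v_p(l)\le v_p(l')$, and $\eta_p=\chi_{D'}(p)$ otherwise. Let $\epsilon_{m,n}$ be the multiplicative function with
$$\epsilon_{m,n}(p^k)=\begin{cases}p^{k/2},&k\le2\alpha,\ k\text{ even},\\0,&k<2\alpha,\ k\text{ odd},\\p^\alpha\eta_p^{k-2\alpha},&k>2\alpha.\end{cases}$$
Write $Q\in\mathcal Q_{mn}$ as $cQ_0$ with $c>0$ and $Q_0$ primitive, and define
$$\omega_{m,n}(Q)=\epsilon_{m,n}(c)\,\omega_D(Q_0)\quad\text{if }c\mid ll',\qquad\omega_{m,n}(Q)=0\quad\text{otherwise}.$$
For fundamental $m$ this is $\omega_m(Q)$. In general
$$\omega_{m,n}(-Q)={\rm sgn}(m)\,\omega_{m,n}(Q),\qquad\omega_{m,n}([A,-B,C])=\omega_{m,n}([A,B,C]).\tag{1.3}$$

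Let ${\bf n}=(n_1,n_2,n_3,n_4)$ be any four discriminants. Two of them have the same sign, and *we always number them so that $n_1n_3>0$*. Let $\nu$ be the number of negative $n_i$, and put
$$a=a_{n_1}=a_{n_3},\quad\delta_1=n_1n_2,\quad\delta_2=n_3n_4,\quad N=\delta_1\delta_2,\quad\sigma_i={\rm sgn}\,\delta_i,\quad\sigma={\rm sgn}\,N.$$
Write $\omega^{(1)}=\omega_{n_1,n_2}$ and $\omega^{(2)}=\omega_{n_3,n_4}$. For an integer $f$ with $f^2\ne N$ let
$$h({\bf n};f)=\sum\omega^{(1)}(Q_1)\,\omega^{(2)}(Q_2),$$
summed over the classes of pairs $(Q_1,Q_2)\in\mathcal Q_{\delta_1}\times\mathcal Q_{\delta_2}$ of codiscriminant $B_1B_2-2A_1C_2-2A_2C_1=f$. By (1.3), $h({\bf n};-f)=(-1)^ah({\bf n};f)$.

The pairs with $f^2=N$ give rise to two constants. Unless both $\delta_i$ are squares, put
$$e_0=\sum{\rm sgn}(c)^a\,\omega^{(1)}(Q_1)\,\omega^{(2)}(Q_2)\,{\rm vol}(Q_2),\qquad e_1=0,$$
summed over the classes of pairs with $Q_1=cQ_2$, $c\in{\bf Q}$. This sum is empty if $N$ is not a square.

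If both $\delta_i$ are squares, let $w_i(x)=\omega^{(i)}(\sqrt{\delta_i}\,[0,1,-x])$ for $x\in\delta_i^{-1/2}{\bf Z}$, and $w_i(x)=0$ for other rational $x$. Let $q_x$ be the denominator of $x$ and $\gamma_0$ Euler's constant. With $x,x'$ running over ${\bf Q}/{\bf Z}$, put
$$e_0=4\sum_xw_1(x)w_2(x)\Big(\gamma_0+\log\frac{q_x}\pi\Big)-4\sum_{x\ne x'}w_1(x)w_2(x')\log|2\sin\pi(x-x')|,$$
$$e_1=4\sum_xw_1(x)w_2(x).$$

**1.5. Statement of the main theorem.** A function $\chi$ satisfies *Condition $B_\nu$* if, for some $\varepsilon>0$, it is even, holomorphic and $O((1+|r|)^{-1-\nu/2-\varepsilon})$ on the strip $|{\rm Im}\,r|<\frac14+\varepsilon$. We write $H(\frac12+2ir)=\chi(r)$, so $H(s)=H(1-s)$. Throughout, $t={\rm Im}\,s$ and $\psi=\Gamma'/\Gamma$. Let
$$g_{m,n}(s)=\frac{\Gamma(\frac{s+a_m}2)\Gamma(\frac{s+a_n}2)}{2\Gamma(s)},\qquad g_1=g_{n_1,n_2},\quad g_2=g_{n_3,n_4},\quad G(s)=g_1(s)g_2(1-s),$$
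$$\mathcal M_\chi[\phi]=\frac1{2\pi^2}\int_{-\infty}^\infty H(s)G(s)\phi(s)\,t\tanh(\pi t)\,dt\qquad(s=\tfrac12+it).$$
For real $x$ with $x^2\ne\sigma$ and for $0<{\rm Re}\,s<1$ put
$$I_s(x)=\int_{-\infty}^\infty{\rm sgn}(v)^a|v|^{s-1}(\sigma_1v^2-2xv+\sigma_2)_+^{-1/2}\,dv,\qquad\Phi_\chi(x)=\mathcal M_\chi[I_s(x)],$$
where $y_+^{-1/2}$ is $y^{-1/2}$ for $y>0$ and 0 otherwise. Lemma 2.4 gives a hypergeometric form of $\Phi_\chi$. Finally, let
$$\mathcal L(s)=\frac{\Lambda(s,n_1)\Lambda(s,n_2)\Lambda(s,n_3)\Lambda(s,n_4)}{\xi(2s)\xi(2-2s)}.$$

**THEOREM 1.1.** *Let $n_1,\dots,n_4$ be arbitrary discriminants, numbered so that $n_1n_3>0$, and let $\chi$ satisfy Condition $B_\nu$. Then*
$$\begin{aligned}&144\pi|N|^{3/4}\sum_{j\ge1}(u_j,u_j)\,b_j(n_1)b_j(n_2)b_j(n_3)b_j(n_4)\,\chi(r_j)\\&\qquad+\frac1{4\pi i}\int_{(1/2)}H(s)\mathcal L(s)\,ds+\mathop{\rm Res}_{s=1}H(s)\mathcal L(s)\\&=\mathcal M_\chi\Big[e_0+e_1{\rm Re}\,\psi\Big(\frac{s+a}2\Big)\Big]+\sum_{f\in{\bf Z},\ f^2\ne N}h({\bf n};f)\,\Phi_\chi\Big(\frac f{\sqrt{|N|}}\Big),\end{aligned}\tag{1.4}$$
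*and all sums and integrals converge absolutely.*

*The decay exponent is optimal: for each $0\le\nu\le4$ there is an ${\bf n}$ for which the sum over $j$ does not converge absolutely when $\chi(r)=(1+r^2)^{-1/2-\nu/4}$.*

**REMARK 1.1.** Take ${\bf n}=(D_1,\delta_1/D_1,D_2,\delta_2/D_2)$ with $D_i>0$ fundamental and $\delta_i<0$. Then $G=\pi/2$, and Mehler's integral gives $I_s(x)=\pi P_{-s}(|x|)$ for $|x|>1$. Hence $\Phi_\chi(x)$ is the function $T_\chi(x^2-1)$ of [B1], and (1.4) is [B1, Theorem 1.1], now under Condition $B_2$.

**REMARK 1.2.** The residue vanishes unless at least two of the $n_i$ are squares. When it is present, it involves $\chi$ at $i/4$, so the strip cannot be narrowed.

**1.6. Further notations.** Given discriminants $m,n$, a real form $Q=[A,B,C]$ whose discriminant has the sign of $mn$, and a function $\phi$ on $\mathbb H$, put
$$\ell_Q(\phi)=\begin{cases}\sqrt\pi\,{\rm sgn}(A)^{a_m}\phi(z_Q),&mn<0,\\ \int_{l_Q}\phi\,dS,&m,n>0,\\ \frac12\int_{l_Q}\partial_\perp\phi\,dS,&m,n<0.\end{cases}$$
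Here $dS$ is hyperbolic arc length, and $\partial_\perp$ is the unit normal derivative towards the side $A|z|^2+Bx+C>0$. These functionals are $SL_2({\bf R})$-equivariant. The product $\omega_{m,n}(Q)\ell_Q$ does not change under $Q\to-Q$.

For automorphic $\phi$, define $\ell_Q^*(\phi)$ by dividing by $M_Q$ in the first case and replacing $l_Q$ by $C_Q$ in the others. Let
$$\mathcal P_{m,n}(\phi)=\sum_{Q\in\mathcal Q_{mn}/SL_2({\bf Z})}\omega_{m,n}(Q)\,\ell_Q^*(\phi).$$
A superscript $Y$ means that we keep only the points $z$ with $\max_{\gamma\in SL_2({\bf Z})}{\rm Im}\,\gamma z\le Y$. For large $Y$ this has no effect unless $mn$ is a square, in which case it removes the two ends of each geodesic.

We abbreviate $\mathcal P_1=\mathcal P_{n_1,n_2}$, $\mathcal P_2=\mathcal P_{n_3,n_4}$ and $x_f=f/\sqrt{|N|}$. The form $\hat Q$ is the positive multiple of $Q$ of discriminant $\pm1$, and $F(\cdot,\cdot,\cdot\,;\cdot)$ is the Gauss hypergeometric function. Implied constants may depend on ${\bf n}$.

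**1.7. Outline of the proof of Theorem 1.1.** We apply $\mathcal P_1$ and $\mathcal P_2^Y$ to the two variables of an automorphic kernel. In Section 2 unfolding gives the right-hand side of (1.4), up to a multiple of $Y$. Section 3 computes the periods of cusp forms and Eisenstein series. In Section 4 the spectral expansion then gives the left-hand side, again up to a multiple of $Y$. Positivity for ${\bf n}=(m,n,m,n)$ supplies the bounds needed to reach Condition $B_\nu$.

**1.8. The class numbers: statement of Theorems 1.2 and 1.3.** The left-hand side of (1.4) is symmetric in the indices, whereas permuting them changes the discriminants of the forms that are counted. This leads to a reciprocity law.

**THEOREM 1.2.** *If ${\bf n}'$ is a permutation of ${\bf n}$, and $n_1,n_3,n_1',n_3'$ have the same sign, then $h({\bf n}';f)=h({\bf n};f)$ whenever $f^2\ne N$.*

Unweighted class numbers of pairs were evaluated in [H-W], [M] and [B3]; see [B-L-M] for Shimura curves. Remark 1.1 of [B1] expects explicit formulas also in the presence of genus characters. Let $R=(f^2-N)/4\ne0$, and consider the conic
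$$z^2=\delta_2x^2-2fxy+\delta_1y^2.\tag{1.5}$$

For pairwise coprime fundamental $n_i$ we define three completely multiplicative functions. Let $\theta_1(-1)={\rm sgn}\,n_1$, and let $\theta_1(p)$ be $\chi_{n_1}(p)$ if $p\nmid n_1$ and $\chi_{n_2}(p)$ otherwise. Define $\theta_2$ from $n_3,n_4$ in the same way. Let $\vartheta(p)=1$ if the nonzero numbers among the four $\chi_{n_i}(p)$ coincide, and $\vartheta(p)=-1$ otherwise. Call $p$ *inert* if $\chi_{\delta_1}(p)=-1$ or $\chi_{\delta_2}(p)=-1$.

**THEOREM 1.3.** *(i) If $R\notin{\bf Z}$, or if the conic (1.5) has no rational point, then $h({\bf n};f)=0$. Otherwise fix an integer solution with $xy\ne0$ and $(x,y)=1$. Then*
$$h({\bf n};f)=2\sum_{0<k\mid R}\ \sum_{B_1,B_2}\omega^{(1)}\Big(\Big[kx,B_1,\frac{B_1^2-\delta_1}{4kx}\Big]\Big)\,\omega^{(2)}\Big(\Big[ky,B_2,\frac{B_2^2-\delta_2}{4ky}\Big]\Big).$$
*Here $(B_1,B_2)$ runs modulo the vector $(2kx,2ky)$ over the solutions of $xB_2-yB_1=z$ for which both forms are integral.*

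*(ii) Let the $n_i$ be pairwise coprime and fundamental, and let $R\in{\bf Z}$. If $\sum_{k\mid R}\vartheta(k)=0$, then $h({\bf n};f)=0$. Otherwise a solution as in (i) exists, and*
$$h({\bf n};f)=2\,\theta_1(x)\theta_2(y)\vartheta(g)\sum_{k\mid R}\vartheta(k),\tag{1.6}$$
*where $g$ is the largest integer without inert prime factors such that $g\mid z$ and $g^2\mid R$.*

*(iii) If $n_1,n_3$ are fundamental and $p\equiv1\pmod4$ is a prime not dividing $N(f^2-N)$, then*
$$h(p{\bf n};p^2f)=h({\bf n};f)\sum_{v\bmod p}\Big(\frac{v^3-2fv^2+Nv}p\Big).$$

The sign in (1.6) is read off from a point on a conic, like a Rédei symbol. We give a closed form only in the coprime fundamental case. By (iii), a closed form for all indices would have to involve Frobenius traces of elliptic curves.

## 2. Two periods of an automorphic kernel

We bound the class numbers, compute the contribution of a single pair of forms, and then sum over all pairs.

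**2.1. An upper bound.**

**LEMMA 2.1.** *For $f^2\ne N$, the number of classes of pairs in $\mathcal Q_{\delta_1}\times\mathcal Q_{\delta_2}$ with codiscriminant $f$ is $O_\varepsilon((1+|f|)^\varepsilon)$. Hence so is $h({\bf n};f)$.*

*Proof.* Fix $Q_1$ in one of its finitely many classes. The codiscriminant is the bilinear form attached to the discriminant. The form $Q_2$ is determined by $\delta_1Q_2-fQ_1$, which is a vector of norm $\delta_1(N-f^2)\ne0$ in the fixed nondegenerate binary lattice $Q_1^\perp$. Up to automorphisms of this lattice there are $O((1+|f|)^\varepsilon)$ such vectors.

The stabilizer of $Q_1$ has finite index in the automorphism group. Indeed, the latter is finite unless $\delta_1$ is a positive nonsquare, and in that case both groups are infinite and virtually cyclic. ∎

**2.2. The integral transform.** For $0\ne v\in{\bf R}^2$ let $p_v(z)=y/|v_1-v_2z|^2$. Then $p_{\gamma v}(\gamma z)=p_v(z)$ for $\gamma\in SL_2({\bf R})$, and the hyperbolic gradient of $p_v^s$ has length $|s|\,p_v^{{\rm Re}\,s}$.

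**LEMMA 2.2.** *If ${\rm Re}\,s>0$ and $Q(v)\ne0$, then $\ell_Q(p_v^s)=g_{m,n}(s)\,{\rm sgn}(Q(v))^{a_m}|\hat Q(v)|^{-s}$.*

*Proof.* By equivariance we may take $\hat Q=\pm\frac12(X^2+Y^2)$ or $\hat Q=XY$. In the first case the claim is the duplication formula $g_{m,n}(s)=\sqrt\pi\,2^{-s}$. In the second we may take $v=(\rho,1)$, and the claim consists of the beta integrals
$$\int_0^\infty\frac{y^{s-1}dy}{(\rho^2+y^2)^s}=\frac{\Gamma(\frac s2)^2}{2\Gamma(s)}|\rho|^{-s},\qquad s\rho\int_0^\infty\frac{y^s\,dy}{(\rho^2+y^2)^{s+1}}=\frac{\Gamma(\frac{s+1}2)^2}{2\Gamma(s)}{\rm sgn}(\rho)|\rho|^{-s}.\qquad∎$$

The spherical function has the classical representation (see [He, Introduction, §4])
$$\Omega_s(z,w):=P_{-s}(\cosh{\rm dist}(z,w))=\frac1\pi\int_{-\infty}^\infty p_{(\rho,1)}(z)^s\,p_{(\rho,1)}(w)^{1-s}\,d\rho.\tag{2.1}$$

**LEMMA 2.3.** *Let $\hat Q_1,\hat Q_2$ have discriminants $\sigma_1,\sigma_2$ and codiscriminant $x$, where $x^2\ne\sigma$. For $0<{\rm Re}\,s<1$ we have, with absolute convergence,*
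$$(\ell_{Q_1}\otimes\ell_{Q_2})\,\Omega_s=\frac2\pi G(s)I_s(x).$$
*In particular, $G(s)I_s(x)$ is invariant under $s\to1-s$.*

*Proof.* By (2.1) and Lemma 2.2 the left-hand side is
$$\frac{G(s)}\pi\int_{-\infty}^\infty{\rm sgn}(\hat Q_1\hat Q_2)^a\,|\hat Q_1|^{-s}|\hat Q_2|^{s-1}\,d\rho,$$
with the forms evaluated at $(\rho,1)$. They have no common root, so everything converges absolutely.

Substitute $v=\hat Q_2/\hat Q_1$. Apart from finitely many values, this map is two-to-one onto the set where the discriminant $\sigma_1v^2-2xv+\sigma_2$ of $\hat Q_2-v\hat Q_1$ is positive. The square root of this discriminant is $|\hat Q_1\,dv/d\rho|$. This gives the formula, and the last assertion follows from $\Omega_s=\Omega_{1-s}$. ∎

The substitution $v=\pm e^u$ gives
$$I_s(x)=\sum_\pm(\pm1)^a\int_{-\infty}^\infty e^{(s-1/2)u}\,(\sigma_1e^u+\sigma_2e^{-u}\mp2x)_+^{-1/2}\,du.\tag{2.2}$$
So for $x^2<\sigma$, the function $I_{1/2+it}(x)$ is the Fourier transform of a Schwartz function.

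**LEMMA 2.4.** *Let $x^2>\max(\sigma,0)$ and $X=|x|+\sqrt{x^2-\sigma}$. Then*
$$\Phi_\chi(x)=\frac{(-{\rm sgn}\,x)^a}{2\pi i}\int_{(1/2)}H(s)C(s)X^{-s}F\big(s,\tfrac12,s+\tfrac12;\sigma X^{-2}\big)\,ds,\tag{2.3}$$
*where*
$$C(s)=\frac{4^{s-1}}{\sqrt\pi\,\Gamma(s)\Gamma(s-\frac12)}\prod_{i=1}^4\Gamma\Big(\frac{s+a_{n_i}}2\Big).$$

*Proof.* Since $I_s(-x)=(-1)^aI_s(x)$, we may assume $x>0$. Put $c(u)=\sigma_1e^u+\sigma_2e^{-u}$, so that $c''=c$ and $c'^2=c^2-4\sigma$. These relations and the homogeneity of $y_+^{-1/2}$ show that $V=(c(u)\mp2x)_+^{-1/2}$ satisfies
$$\partial_x\big((x^2-\sigma)\partial_xV\big)=(\partial_u^2-\tfrac14)V$$
as a distribution. By (2.2), $I_s$ therefore solves the Legendre equation $((x^2-\sigma)I_s')'=s(s-1)I_s$. For $s\ne\frac12$, a basis of solutions is given by $J_s=X^{-s}F(s,\frac12,s+\frac12;\sigma X^{-2})$ and $J_{1-s}$.

Let $0<s<\frac12$ and $x\to\infty$. The range $|v|\ge1$ contributes $O(x^{-1/2})$ to $I_s(x)$. In the remaining range put $v=w/(2x)$. The quadratic polynomial becomes $(w_0-w)(1+O(1/x))$ with $w_0\to\sigma_2$. Hence the coefficient of $J_s$ in $I_s$ is
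$$\lim_{x\to\infty}(2x)^sI_s(x)=\int_{-\infty}^\infty{\rm sgn}(w)^a|w|^{s-1}(\sigma_2-w)_+^{-1/2}\,dw.$$
This is $(-1)^aB(\frac12-s,\frac12)$ if $\sigma_2=-1$, and $B(s,\frac12)+(-1)^aB(s,\frac12-s)$ if $\sigma_2=1$. By the reflection and duplication formulas, in each case it equals
$$(-1)^a\,2\sqrt\pi\,4^{s-1}\,\frac{\Gamma(\frac12-s)}{\Gamma(1-s)}\cdot\frac{g_2(s)}{g_2(1-s)}.$$
The coefficient of $J_{1-s}$ follows by analytic continuation and the symmetry in Lemma 2.3. On the critical line $t\tanh\pi t=\Gamma(s)\Gamma(1-s)/(\Gamma(s-\frac12)\Gamma(\frac12-s))$, so
$$\tfrac2\pi G(s)I_s(x)\,t\tanh\pi t=(-1)^a\big(C(s)J_s+C(1-s)J_{1-s}\big).$$
Integrating against $H(s)\,dt/(4\pi)$ gives (2.3). ∎

The function $C(s)$ is holomorphic for ${\rm Re}\,s\ge\frac12$, and $C(s)\sim c\,s^{(\nu-1)/2}$ there with some $c>0$. By its power series, the hypergeometric factor in (2.3) is at most $(1-X^{-2})^{-1/2}$ in modulus, and it tends to $(1-\sigma X^{-2})^{-1/2}$ as $|s|\to\infty$.

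For $f^2>\max(N,0)$ move the contour to ${\rm Re}\,s=1+\varepsilon$, with $\varepsilon>0$ small, and apply Lemma 2.1. For the finitely many other terms use $G(s)\,t\tanh\pi t\ll(1+|t|)^{\nu/2}$. Thus the right-hand side of (1.4) converges absolutely and is
$$\ll\int_{-\infty}^\infty\big(|H(\tfrac12+it)|+|H(1+\varepsilon+it)|\big)(1+|t|)^{\nu/2}\log(2+|t|)\,dt.\tag{2.4}$$

**2.3. Summation over pairs of forms.** Suppose that $\chi$ is the Fourier transform of an even smooth function of compact support. Then
$$k(z,w)=\frac1{4\pi}\int_{-\infty}^\infty H(s)\,\Omega_s(z,w)\,t\tanh(\pi t)\,dt\qquad(s=\tfrac12+it)$$
is a smooth, compactly supported point-pair invariant [I, Chapter 1]. Let $K(z,w)=\sum_{\gamma\in PSL_2({\bf Z})}k(\gamma z,w)$. For fixed $w$ this has compact support modulo the group, so we can define
$$\Theta(w)=\mathcal P_1(K(\cdot,w))=\sum_{Q_1\in\mathcal Q_{\delta_1}}\omega^{(1)}(Q_1)\,\ell_{Q_1}(k(\cdot,w)).$$

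**LEMMA 2.5.** *As $Y\to\infty$, $\mathcal P_2^Y(\Theta)$ equals the right-hand side of (1.4) plus $cY+o(1)$, with $c$ independent of $Y$.*

*Proof.* Unfolding turns $\mathcal P_2^Y(\Theta)$ into a sum over classes of pairs $(Q_1,Q_2)$. A nonproportional pair has trivial stabilizer in $PSL_2({\bf Z})$.

*Pairs with $f^2\ne N$.* If $f^2>N$, then $|x_f|$ is the hyperbolic cosine or sine of the distance between the points or geodesics attached to $Q_1$ and $Q_2$. So only finitely many $f$ contribute. The forms have no common root, hence the truncation has no effect for large $Y$. By Lemma 2.3 these pairs give the sum over $f$ in (1.4).

*An auxiliary function.* Suppose $\delta_1,\delta_2>0$. The function $\ell_{[0,1,0]}(\Omega_s(\cdot,x+iy))$ depends only on $v=x/y$. It has parity $(-1)^a$ and solves $((1+v^2)\phi')'=s(s-1)\phi$. By (2.1) and Lemma 2.2 it equals
$$\frac{g_1(s)}\pi\int_{-\infty}^\infty{\rm sgn}(\rho)^a|\rho|^{-s}\big(1+(v-\rho)^2\big)^{s-1}d\rho.\tag{2.5}$$
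Applying $(\frac12\frac d{dv})^a$ to (2.5) at $v=0$ gives $\frac2\pi G(s)$, by a beta integral. Solving the differential equation, we obtain
$$\big(\tfrac y2\partial_x\big)^a\ell_{[0,1,0]}(k(\cdot,x+iy))=\eta(x/y),\qquad\eta(v)=\mathcal M_\chi\Big[F\Big(\frac{s+a}2,\frac{1-s+a}2,\frac12;-v^2\Big)\Big].$$
The function $\eta$ is even, smooth and compactly supported. For $0<{\rm Re}\,\tau<\frac12$ its Mellin transform $\tilde\eta(\tau)$ can be computed under $\mathcal M_\chi$, the interchange being justified by (2.5). We use
$$\int_0^\infty F(\alpha,\beta,\tfrac12;-v^2)v^{\tau-1}dv=\frac{\Gamma(\frac12)\Gamma(\frac\tau2)\Gamma(\alpha-\frac\tau2)\Gamma(\beta-\frac\tau2)}{2\Gamma(\alpha)\Gamma(\beta)\Gamma(\frac{1-\tau}2)}.$$
This gives $\tilde\eta(\tau)=\eta(0)/\tau+\eta_0+O(\tau)$, where
$$\eta(0)=\mathcal M_\chi[1],\qquad\eta_0=-\mathcal M_\chi\Big[\gamma_0+\log2+{\rm Re}\,\psi\Big(\frac{s+a}2\Big)\Big].\tag{2.6}$$

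*Pairs with $f^2=N$ and nonsquare $\delta_i$.* The resultant $(f^2-N)/4$ vanishes, so the forms share an irrational root and $Q_1=cQ_2$. Apart from its weight, such a pair contributes ${\rm sgn}(c)^a{\rm vol}(Q_2)\mathcal M_\chi[1]$. For $\delta_i>0$ this follows from (2.6). For $\delta_i<0$ it holds because $G=\pi/2$, so that $k(z,z)=\mathcal M_\chi[1]$. The total is $\mathcal M_\chi[e_0]$.

*Pairs with $f^2=N$ and square $\delta_i$.* The forms $\sqrt{\delta_2}\,[0,1,-x]$, with $x\in\delta_2^{-1/2}{\bf Z}/{\bf Z}$, represent the classes of $\mathcal Q_{\delta_2}$. The truncated geodesic is $\{x+iy:\ (q_x^2Y)^{-1}\le y\le Y\}$. Allowing for both signs of $Q_1$, the proportional pairs contribute
$$4\eta(0)\sum_{x\bmod1}w_1(x)w_2(x)\log(q_xY).\tag{2.7}$$

If there is exactly one common root, we move it to $\infty$. These classes are represented exactly once by the integral pairs
$$\big(\pm\sqrt{\delta_1}\,[0,1,-x'],\ \pm\sqrt{\delta_2}\,[0,1,-x'-x]\big),\qquad x'\bmod1,\quad x\ne0,$$
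with independent signs. Put $W(x)=\sum_{x'\bmod1}w_1(x')w_2(x'+x)$ and $\zeta_W(\tau)=\sum_{x\ne0}W(x)|x|^{-\tau}$. For large $Y$ the contribution is
$$4\sum_{x\ne0}W(x)\int_0^Y\eta(x/y)\frac{dy}y=\frac4{2\pi i}\int_{(2)}\zeta_W(\tau)\tilde\eta(\tau)Y^\tau\frac{d\tau}\tau.\tag{2.8}$$
Since $W$ has period 1, Lerch's formulas for the Hurwitz zeta function give
$$\zeta_W(0)=-W(0),\qquad\zeta_W'(0)=-W(0)\log2\pi-\sum_{0<x<1}W(x)\log(2\sin\pi x).$$
Moving the contour to ${\rm Re}\,\tau=-\frac12$, we find that (2.8) equals
$$cY+4\eta(0)\zeta_W'(0)-4W(0)\eta_0-4W(0)\eta(0)\log Y+o(1).$$
The term with $\log Y$ cancels against (2.7). By (2.6), the remaining constant is $\mathcal M_\chi[e_0+e_1{\rm Re}\,\psi(\frac{s+a}2)]$. ∎

## 3. Periods of Shimura lifts and of Eisenstein series

The periods are known when one of the two indices is fundamental. An identity for Hecke eigenvalues removes this condition.

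**3.1. An elementary identity.**

**LEMMA 3.1.** *Let $D,D'$ be fundamental, let $\lambda$ be $\lambda_j$ or $\tau_s$, and let $\mathcal G$ be a subgroup of $SL_2({\bf Z})$. Let $S$ be a $\mathcal G$-invariant function of forms with $S(cQ)=S(Q)$ for $c>0$. Suppose that for all $k\ge1$, with absolute convergence,*
$$\sum_{Q\in\mathcal Q_{DD'k^2}/\mathcal G}\omega_D(Q)S(Q)=S_0\,\beta_{D'}(k;\lambda).$$
*Then for $m=Dl^2$ and $n=D'l'^2$ we have*
$$\sum_{Q\in\mathcal Q_{mn}/\mathcal G}\omega_{m,n}(Q)S(Q)=S_0\,\beta_D(l;\lambda)\,\beta_{D'}(l';\lambda).$$

*Proof.* Let $\tilde\lambda(k)=\sqrt k\,\lambda(k)$, and let $\varpi$ be the Dirichlet convolution $\mu\chi_D*\mu\chi_{D'}*\tilde\lambda$. Then $\beta_{D'}=\chi_D*\varpi$.

If $Q\in\mathcal Q_{DD'k^2}$ and $\omega_D(Q)\ne0$, the content of $Q$ is prime to $D$ and therefore divides $k$. By Möbius inversion, the primitive forms contribute $S_0\varpi(k)$ to the sum in the hypothesis. So it suffices to prove
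$$\sum_{c\mid ll'}\epsilon_{m,n}(c)\,\varpi(ll'/c)=\beta_D(l)\beta_{D'}(l').$$
Both sides factor over primes and are symmetric in $m,n$. We may thus take $l=p^\alpha$ and $l'=p^{\alpha'}$ with $\alpha\le\alpha'$. The Hecke relations give
$$\beta_D(p^\alpha)\beta_{D'}(p^{\alpha'})=\sum_{i=0}^\alpha p^i\beta_{D'}(p^{\alpha+\alpha'-2i})-\eta_p\sum_{i=0}^{\alpha-1}p^i\beta_{D'}(p^{\alpha+\alpha'-2i-1}).$$
After inserting $\beta_{D'}=\chi_D*\varpi$, the coefficient of $\varpi(p^{\alpha+\alpha'-k})$ is
$$\sum_{i\le\alpha,\ 2i\le k}p^i\eta_p^{k-2i}-\sum_{i<\alpha,\ 2i<k}p^i\eta_p^{k-2i}=\epsilon_{m,n}(p^k).\qquad∎$$

**3.2. Cusp forms.** We use the Katok–Sarnak formula [K-S], as extended in [B2], [D-I-T] and [I-L-T, Theorem 1.4]; see also [A-K-K, Theorem 1.2]. In our notation it says that for fundamental $D$ and any discriminant $n$, of any signs and with $Dn$ allowed to be a square,
$$\mathcal P_{D,n}(u_j)=12\sqrt\pi\,|Dn|^{3/4}(u_j,u_j)\,\overline{b_j(D)}\,b_j(n).\tag{3.1}$$
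Orientation conventions for $D,n<0$ vary. If $l_Q$ is oriented counterclockwise for $A>0$, then our $\ell_Q^*(u)$ is $i^{-1}\int_{C_Q}\partial_zu\,dz$, as in [A-K-K, (1.7)].

**LEMMA 3.2.** *For all discriminants $m,n$,*
$$\mathcal P_{m,n}(u_j)=12\sqrt\pi\,|mn|^{3/4}(u_j,u_j)\,b_j(m)b_j(n),$$
*and $\mathcal P_{m,n}$ vanishes on odd cusp forms.*

*Proof.* Apply Lemma 3.1 to $S(Q)=\ell_Q^*(u_j)$, using (3.1) and (1.1). The second claim follows from (1.3), since $z\to-\bar z$ takes $\ell_{[A,B,C]}$ to $\ell_{[A,-B,C]}$. ∎

**3.3. Eisenstein series.** Write the Eisenstein series of $SL_2({\bf Z})$ as
$$E_s(z)=y^s+\varphi(s)y^{1-s}+E_s^\circ(z),\qquad\varphi(s)=\xi(2-2s)/\xi(2s).$$
We need the following standard bounds. On the usual fundamental domain, $E^\circ_{1/2+it}$ and its hyperbolic gradient are $O((1+|t|)^{O(1)}y^{-1})$. The same holds for $L^2$-normalized cusp forms with spectral parameter $t$. For fixed $z$, $E_s(z)$ grows at most polynomially in the strip $\frac12\le{\rm Re}\,s\le2$, where its only pole is $s=1$.

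Fix $m,n$, and put $Z(s)=Z_{m,n}(s)=\Lambda(s,m)\Lambda(s,n)/\xi(2s)$. Then $Z(s)=\varphi(s)Z(1-s)$. If $mn$ is a square, let $w(x)=\omega_{m,n}(\sqrt{mn}\,[0,1,-x])$ and
$$\kappa=2\sum_xw(x),\qquad R_Y(s)=2\sum_xw(x)\int_Y^\infty\big(\tfrac y2\partial_x\big)^{a_m}E_s^\circ(x+iy)\frac{dy}y,$$
where $x$ runs over $(mn)^{-1/2}{\bf Z}/{\bf Z}$. By (1.3), $\kappa=0$ if $m<0$. If $mn$ is not a square, put $\kappa=R_Y=0$.

**LEMMA 3.3.** *For large $Y$,*
$$\mathcal P_{m,n}^Y(E_s)=Z(s)+\kappa\Big(\frac{Y^s}s+\varphi(s)\frac{Y^{1-s}}{1-s}\Big)-R_Y(s).$$

*Proof.* In the square case, moving an end of a geodesic to $\infty$ gives a bijection between the ends of the $C_Q$ and the forms $\pm\sqrt{mn}\,[0,1,-x]$, $x\bmod1$. It follows that the difference of the two sides is independent of $Y$. By analytic continuation it suffices to let $Y\to\infty$ with ${\rm Re}\,s>1$.

Unfolding gives $\mathcal P^Y_{m,n}(E_s)=\sum\omega_{m,n}(Q)\ell_Q^Y(y^s)$, summed over $\mathcal Q_{mn}$ modulo translations. The forms with $A=0$ contribute $\kappa Y^s/s+o(1)$. By Lemma 2.2 with $v=(1,0)$ and dominated convergence, the rest tends to
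$$2g_{m,n}(s)\sum_{A>0,\ B\bmod2A}\omega_{m,n}([A,B,C])\Big(\frac{\sqrt{|mn|}}A\Big)^s.$$
For fundamental $m$ the last sum is $|mn|^{s/2}L(s,m)L(s,n)/\zeta(2s)$. This is the Dirichlet series form of [B1, Lemma 3.3], which holds for all signs and comes from [K, Proposition 5]. By (1.2) and Lemma 3.1 the evaluation holds for all $m$. The limit is therefore $Z(s)$. ∎

Write
$$\mathcal I[B]=\frac1{4\pi i}\int_{(1/2)}B(s)\,ds+\mathop{\rm Res}_{s=1}B(s).$$

**LEMMA 3.4.** *Let $A(s)$ be meromorphic, with $A(s)=\varphi(s)A(1-s)$ and with at most a simple pole at 0. Suppose that in the strip $\frac12\le{\rm Re}\,s\le2$ it decreases rapidly and has no pole except possibly $s=1$. Then, as $Y\to\infty$,*
$$\mathcal I\big[A(s)\mathcal P_{m,n}^Y(E_{1-s})\big]=\mathcal I[A(s)Z(1-s)]-\kappa Y\mathop{\rm Res}_{s=0}A(s)+o(1).$$

*Proof.* Insert Lemma 3.3. The term $R_Y$ contributes $o(1)$: on the critical line by the bounds above, and in the residue because $R_Y\to0$ uniformly near 0. The coefficient of $\kappa$ is
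$$\mathcal I\Big[A(s)\frac{Y^{1-s}}{1-s}+A(1-s)\frac{Y^s}s\Big]=\frac1{2\pi i}\int_{(2)}A(s)\frac{Y^{1-s}}{1-s}\,ds+\mathop{\rm Res}_{s=1}A(1-s)\frac{Y^s}s,$$
because the two summands have the same integral over the critical line. The integral on the right is $O(1/Y)$, and the residue is $-Y\,{\rm Res}_{s=0}A(s)$. ∎

## 4. Proof of Theorem 1.1

**4.1. Compactly supported kernels.** Let $\chi$ be as in Subsection 2.3. Let $U$ run over a real orthonormal Hecke basis of cusp forms for $SL_2({\bf Z})$, with Laplace eigenvalues $s_U(1-s_U)$. The spectral expansion [I, Theorem 7.4] reads
$$K(z,w)=\sum_UH(s_U)U(z)U(w)+\mathcal I\big[H(s)E_s(w)E_{1-s}(z)\big].$$
Here the residue is the contribution $3H(1)/\pi$ of the constant function, since $E_0=1$.

Put $Z_1=Z_{n_1,n_2}$ and $Z_2=Z_{n_3,n_4}$. Apply $\mathcal P_1^Y$ in $z$ and let $Y\to\infty$. Lemma 3.4 applies to $A(s)=H(s)E_s(w)$, which is regular at 0. Since $E_s(w)Z_1(1-s)=Z_1(s)E_{1-s}(w)$, we obtain
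$$\Theta(w)=\sum_UH(s_U)\mathcal P_1(U)U(w)+\mathcal I\big[H(s)Z_1(s)E_{1-s}(w)\big].$$
Now apply $\mathcal P_2^Y$, and use Lemma 3.4 with $A=HZ_1$, which has at most a simple pole at 0. This gives
$$\mathcal P_2^Y(\Theta)=\sum_UH(s_U)\mathcal P_1(U)\mathcal P_2(U)+\mathcal I\big[H(s)Z_1(s)Z_2(1-s)\big]+c'Y+o(1).$$
The termwise operations are justified by the rapid decay of $H$ and the bounds of Subsection 3.3.

We have $Z_1(s)Z_2(1-s)=\mathcal L(s)$. So by Lemma 3.2 the first two terms form the left-hand side of (1.4). Comparison with Lemma 2.5 forces $c'=c$ and proves (1.4) for these $\chi$.

**4.2. General test functions.** Fix $\chi_0$ as in Subsection 2.3, nonnegative on ${\bf R}$ and at least 1 on $[-1,1]$. Apply (1.4) to $(m,n,m,n)$ and $\chi_0(r/T)$, where $T\ge2$. The terms of the cuspidal sum and the integrand are nonnegative, and the residue is $O(1)$. By (2.4),
$$\sum_{r_j\le T}(u_j,u_j)\,b_j(m)^2b_j(n)^2+\int_{-T}^T|Z_{m,n}(\tfrac12+it)|^2dt\ll T^{1+a_m+a_n}\log T.$$
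Cauchy's inequality now gives, for every ${\bf n}$,
$$\sum_{r_j\le T}(u_j,u_j)\prod_{i=1}^4|b_j(n_i)|+\int_{-T}^T|\mathcal L(\tfrac12+it)|\,dt\ll T^{1+\nu/2}\log T.\tag{4.1}$$

Let $\chi$ satisfy Condition $B_\nu$, and let $\varepsilon>0$ be sufficiently small. By (4.1) and (2.4), both sides of (1.4) converge absolutely and are continuous in the norm
$$\sup_{-\varepsilon\le{\rm Re}\,s\le1+\varepsilon}|H(s)|(1+|t|)^{1+\nu/2+\varepsilon}.$$
In this norm $H(s)e^{(s-1/2)^2/M}\to H(s)$ as $M\to\infty$. For fixed $M$, this function of $t$ is the Fourier transform of an even smooth function, all of whose derivatives are $O(e^{-(1/2+2\varepsilon)|u|})$. Smooth even truncations of the latter give test functions as in Subsection 2.3, converging in the same norm. This proves (1.4).

**4.3. Optimality.** Put
$$S_{\bf n}(T)=\sum_j(u_j,u_j)\prod_i|b_j(n_i)|\,e^{-r_j^2/T^2}.$$
For $\nu=0,2,4$ take ${\bf n}=(m,n,m,n)$ with $(m,n)=(1,5)$, $(1,-3)$, $(-3,-4)$ respectively. Apply (1.4) with $\chi(r)=e^{-r^2/T^2}$.

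Here $e_0>0$, $e_1=0$ and $G=|g_1|^2$ on the critical line, so $\mathcal M_\chi[e_0]\asymp T^{1+\nu/2}$. The sum over $f$ is $O(T^{(1+\nu)/2})$, by (2.2) and by (2.3) on the line ${\rm Re}\,s=2$. The integral is $O(T^{\nu/2+\varepsilon})$ by the fourth moment bound for Dirichlet $L$-functions, and the residue is $O(1)$. Hence $S_{\bf n}(T)\gg T^{1+\nu/2}$.

For $\nu=1,3$ take ${\bf n}=(m,n,m,m)$ with $\{m,n\}=\{1,-3\}$. Hölder's inequality gives
$$S_{(m,n,m,n)}\le S_{\bf n}^{2/3}\,S_{(n,n,n,n)}^{1/3}.$$
With (4.1) this yields $S_{\bf n}(T)\gg T^{1+\nu/2}(\log T)^{-1/2}$.

In all five cases $\int_2^\infty S_{\bf n}(T)T^{-2-\nu/2}dT$ diverges. This integral is at most a constant times $\sum_j(u_j,u_j)\prod_i|b_j(n_i)|\,(1+r_j)^{-1-\nu/2}$. Theorem 1.1 is proved. ∎

## 5. Proof of Theorem 1.2

The quadruples ${\bf n}$ and ${\bf n}'$ give the same function $\Phi_\chi$. If $N>0$, their signs agree entry by entry. If $N<0$, this follows from (2.3), and from continuity at $x=0$.

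Put $c(f)=h({\bf n};f)-h({\bf n}';f)$. Subtracting the two instances of (1.4) gives
$$\mathcal M_\chi\Big[c_0+c_1{\rm Re}\,\psi\Big(\frac{s+a}2\Big)\Big]+\sum_{f^2\ne N}c(f)\Phi_\chi(x_f)=0\tag{5.1}$$
for all admissible $\chi$, with constants $c_0,c_1$ that vanish if $N<0$. The terms $f$ and $-f$ are equal.

Fix $f_0>0$ with $f_0^2>N$, and let $X_0>1$ be the corresponding value of $X$ in Lemma 2.4. Take
$$H(s)=H_T(s)+H_T(1-s),\qquad H_T(s)=X_0^s\exp\big((s-\tfrac12-iT)^2/T\big),$$
and let $T\to\infty$.

For $f^2>\max(N,0)$ use (2.3) on the line ${\rm Re}\,s=2$, substituting $t=\pm(T+u\sqrt T)$ in the two parts. The estimates following Lemma 2.4 show that $T^{-\nu/2}\Phi_\chi(x_f)\ll X^{-2}$ uniformly. The two parts are asymptotically Gaussian integrals in $u$, with the oscillating factors $(X_0/X)^{iu\sqrt T}$ and $(X_0X)^{-iu\sqrt T}$. Hence $T^{-\nu/2}\Phi_\chi(x_f)$ has a nonzero limit if $|f|=f_0$, and tends to 0 otherwise.

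The remaining terms of (5.1) are $o(T^{\nu/2})$. For $f^2<N$ this follows from the rapid decay of (2.2). If $N<0$, then $I_s(0)$ is 0 for $a=1$, and is $B(\frac s2,\frac12)$ or $B(\frac{1-s}2,\frac12)$ for $a=0$. In this term and in the first term of (5.1), $H$ is therefore integrated against a function whose $k$th derivative is $O(|t|^{\nu/2-k}\log|t|)$ for large $|t|$. Two integrations by parts give $O(T^{(\nu-1)/2}\log T)$. By Lemma 2.1 and dominated convergence, $c(f_0)=0$.

If $N<0$, only $f=0$ is left. For $a=1$ we have $c(0)=0$ by parity. For $a=0$ we use (5.1), noting that $G(s)I_s(0)$ is a nonzero even function of $t$.

If $\nu=2$, both forms are definite and no pairs with $f^2<N$ exist.

If $\nu=0$ or 4, then $G$ and $I_s$ are even in $t$, and (5.1) implies
$$c_0+c_1{\rm Re}\,\psi\Big(\frac{s+a}2\Big)+\sum_{f^2<N}c(f)I_s(x_f)=0\qquad({\rm Re}\,s=\tfrac12).$$
Letting $t\to\infty$ gives $c_0=c_1=0$. Fourier inversion in (2.2) then gives $\sum_{f^2<N}c(f)(y-x_f)^{-1/2}=0$ for $y\ge1$. The summands have distinct singularities, so every $c(f)$ vanishes. ∎

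## 6. Proof of Theorem 1.3

**6.1. Part (i).** For a pair of codiscriminant $f$, consider the Jacobian covariant
$$J=[A_1B_2-A_2B_1,\ 2(A_1C_2-A_2C_1),\ B_1C_2-B_2C_1].$$
The following classical identities can be checked by expansion:
$$J^2=\delta_2Q_1^2-2fQ_1Q_2+\delta_1Q_2^2,\tag{6.1}$$
$$R=(A_1C_2-A_2C_1)^2-(A_1B_2-A_2B_1)(B_1C_2-B_2C_1).\tag{6.2}$$
Since $R\ne0$, the forms $Q_1,Q_2,J$ are linearly independent. So $(Q_1:Q_2:J)$ is an isomorphism over ${\bf Q}$ from the projective line to the conic (1.5). Together with (6.2), this proves the vanishing statement.

Up to sign, exactly one primitive vector is mapped to $(x:y:z)$. Move it to $(1,0)$. Then
$$A_1=kx,\qquad A_2=ky,\qquad xB_2-yB_1=z$$
with an integer $k\ne0$, and $k\mid R$ by (6.2). This representative is unique up to translations, which add multiples of $(2kx,2ky)$ to $(B_1,B_2)$.

Conversely, two integral forms of this shape with discriminants $\delta_1,\delta_2$ have codiscriminant $f$, by (6.1), (1.5) and $xy\ne0$. Finally, applying $[A,B,C]\to[-A,B,-C]$ to both forms changes the sign of $k$. It preserves the product of the weights, by (1.3) and $n_1n_3>0$. This proves (i).

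**6.2. Part (ii).** The conic can be written as $\delta_1z^2=(\delta_1y-fx)^2-4Rx^2$, and similarly with $\delta_2$. For each prime $p$ some $\delta_i$ is prime to $p$, and the conic has a $p$-adic point exactly when $\chi_{\delta_i}(p)^{v_p(R)}=1$. If $\sum_{k\mid R}\vartheta(k)\ne0$, every inert prime occurs in $R$ to an even power. The conic then has points at all finite places, and hence a rational point by Hilbert reciprocity and the Hasse principle. It remains to prove (1.6) whenever a rational point exists.

The $\delta_i$ are fundamental, so genus theory gives $\omega^{(i)}([A,B,C])=\theta_i(A)$ for $A\ne0$. By (i),
$$h({\bf n};f)=2\theta_1(x)\theta_2(y)\sum_{k\mid R}\theta_1(k)\theta_2(k)\varrho(k),\tag{6.3}$$
where $\varrho(k)$ is the number of terms of the inner sum in (i).

Choose integers with $\alpha x+\beta y=1$, and pass to the forms $\alpha Q_1+\beta Q_2=[k,b,*]$ and $xQ_2-yQ_1=[0,z,*]$. This unimodular change takes $[\delta_1,2f,\delta_2]$ to a form $T=[\delta,2f',z^2]$ with $f'^2-\delta z^2=4R$. Since $R\in{\bf Z}$, we have $\delta\equiv0,1\pmod4$ and $f'\equiv\delta z\pmod2$. Thus
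$$\varrho(k)=\#\{b\bmod2k:\ b^2\equiv\delta\ ({\rm mod}\ 4k),\ \ bz\equiv f'\ ({\rm mod}\ 2k)\},$$
and $\varrho$ is multiplicative. Let $p^e\,\|\,R$ with $e\ge1$. Note that $\vartheta(p)=-1$ for inert $p$, and $\vartheta(p)=\theta_1(p)\theta_2(p)$ otherwise.

Suppose first that $p\nmid z$. Then $\varrho(p^i)=1$ for $i\le e$. The identity $z^2T(U,V)=(f'U+z^2V)^2-4RU^2$ shows that $p$ is not inert, since $T$ represents $\delta_1$ and $\delta_2$. The factor of (6.3) at $p$ is $\sum_{i=0}^e\vartheta(p)^i$.

Suppose now that $p\mid z$. Then $p\mid f'$ and $T\equiv\delta U^2\pmod p$, so $p\nmid\delta$ because $(\delta_1,\delta_2)=1$. If $p=2$, then $f'/2\equiv z/2\pmod2$, whence $T\equiv\delta\pmod8$ for odd $U$. In every case $p$ is inert exactly when $(\frac\delta p)=-1$.

If $p$ is inert, then $\varrho(p^i)=0$ for $i\ge1$. Moreover $e$ is even, since $R$ is a norm from the unramified quadratic extension of ${\bf Q}_p$. The factor is $1=\sum_{i=0}^e\vartheta(p)^i$.

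Otherwise $\sqrt\delta\in{\bf Z}_p^\times$, and the first congruence says $b\equiv\pm\sqrt\delta\pmod{2p^i{\bf Z}_p}$. The numbers $(f'\pm z\sqrt\delta)/2$ have product $R$ and difference $z\sqrt\delta$. Their valuations are therefore $j$ and $e-j$, where $j=\min(v_p(z),\lfloor e/2\rfloor)=v_p(g)$. The factor is
$$1+\sum_{i=1}^j\vartheta(p)^i+\sum_{i=1}^{e-j}\vartheta(p)^i=\vartheta(p)^j\sum_{i=0}^e\vartheta(p)^i.$$
Multiplying the local factors gives (1.6).

**6.3. Part (iii).** In a pair of nonzero weight counted by $h(p{\bf n};p^2f)$, neither form is divisible by $p$. Modulo $p$, both are multiples of the square of the same linear form. After a change of basis we can write $Q_i(X,Y)=Q_i^0(X,pY)$, where $(Q_1^0,Q_2^0)$ is an integral pair with invariants $\delta_1,\delta_2,f$. The overlattice on which the $Q_i^0$ are defined is determined by the common radical modulo $p$.

Nonproportional pairs have no automorphisms except $\pm1$. So each class $(Q_1^0,Q_2^0)$ gives one class for each $u\in{\bf P}^1({\bf F}_p)$ with $Q_1^0(u)Q_2^0(u)\ne0$. The weight is multiplied by $\big(\frac{Q_1^0(u)Q_2^0(u)}p\big)$.

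The $Q_i^0$ have no common zero modulo $p$. Hence $Q_2^0(u)/Q_1^0(u)$ takes the value $v$ exactly $1+\big(\frac{\delta_1v^2-2fv+\delta_2}p\big)$ times. The sum over $u$ is therefore
$$\sum_{v\bmod p}\Big(\frac{v(\delta_1v^2-2fv+\delta_2)}p\Big),$$
and replacing $v$ by $v/\delta_1$ gives (iii). ∎
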